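\documentclass[11pt]{amsproc}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\Delta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hp}{H_p^{r,\alpha}}
\newcommand{\Hbar}{H_{\overline{p}}^{r,\alpha}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\begin{document}

\title[Two-sided estimates in H\"older spaces]{A short proof of two-sided
estimates of approximation of periodic functions in H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


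\begin{abstract}
We give a short proof of the theorem of Kolomoitsev and Prestin that carries
strong converse inequalities for families of linear polynomial means from $L_p$
to the H\"older spaces $\Hp$, in the whole range $0<p\le\infty$,
$0<\alpha\le r$. The upper and lower bounds are obtained together, from one
property of the polynomial of best approximation in $L_p$ and one commutator
identity. The only estimate from approximation theory that we quote without
proof is the classical Jackson inequality.
\end{abstract}

\maketitle

\section{Introduction and notations}

Write $\T=\R/2\pi\Z$. For $0<p<\infty$, let $L_p$ be the space of measurable
complex functions on $\T$ with finite (quasi-)norm
$$
\Vert f\Vert_p=\bigg(\frac1{2\pi}\int_\T|f(x)|^p\,\dd x\bigg)^{1/p},
$$
and let $L_\infty$ be the space of continuous functions with the maximum norm.
For $r\in\N$ put
$$
\D_h^rf(x)=\sum_{\nu=0}^r(-1)^\nu\binom r\nu f(x+\nu h),\qquad
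\omega_r(f,t)_p=\sup_{0<h<t}\Vert\D_h^rf\Vert_p .
$$
The H\"older space $\Hp$, $0<\alpha\le r$, consists of those $f\in L_p$ for which
$$
\Vert f\Vert_{\Hp}=\Vert f\Vert_p+|f|_{\Hp}<\infty,\qquad
|f|_{\Hp}=\sup_{h>0}h^{-\alpha}\Vert\D_h^rf\Vert_p .
$$
The symbols $E_n(f)_p$ and $E_n(f)_{\Hp}$ denote the distances, in $L_p$ and in
$\Hp$, from $f$ to the space $\cT_n$ of trigonometric polynomials of order at
most $n$.

A kernel $K_n(x)=\sum_{|\nu|\le n}a_{\nu,n}e^{\ii\nu x}$ generates the family of
linear polynomial means
\begin{equation}\label{family}
\cL_{n,\lambda}(f,x)=\frac1{4n+1}\sum_{j=0}^{4n}f(t_j+\lambda)K_n(x-t_j-\lambda),
\qquad t_j=\frac{2\pi j}{4n+1},
\end{equation}
with parameter $\lambda\in\T$. Such families take the place of convolution
means when $p<1$; see Rukasov, Runovski and Schmeisser~\cite{RRS}. Their error
is a function $F(x,\lambda)$ of two variables. We measure it by the
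(quasi-)norm $\Vert F\Vert_{\overline p}$ of $L_p(\T^2)$, again with normalized
measure, and by
\begin{equation}\label{barnorm}
\Vert F\Vert_{\Hbar}=\Vert F\Vert_{\overline p}+|F|_{\Hbar},\qquad
|F|_{\Hbar}=\sup_{h>0}h^{-\alpha}\Vert\D_h^rF\Vert_{\overline p},
\end{equation}
where the differences act in $x$. The family is called \emph{bounded in $L_p$}
if $\Vert\cL_{n,\lambda}(f)\Vert_{\overline p}\le M\Vert f\Vert_p$ with one
constant $M$ for all $f\in L_p$ and $n\in\N$.

For earlier upper estimates of approximation in H\"older norms we refer to
Pr\"ossdorf~\cite{Pr} and to Prestin and Pr\"ossdorf~\cite{PP}. Two-sided
estimates, or strong converse inequalities in the terminology of Ditzian and
Ivanov~\cite{DI}, were obtained in these norms by Kolomoitsev and Prestin. Their
main theorem \cite[Theorem~4.1]{KP} shows that any two-sided estimate of
$\Vert f-\cL_{n,\lambda}(f)\Vert_{\overline p}$ for a bounded family yields a
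two-sided estimate of $\Vert f-\cL_{n,\lambda}(f)\Vert_{\Hbar}$. For operators
commuting with translations such a transfer is immediate. This is also the
setting of the later analogue for algebraic polynomials
\cite[Theorem~4.3]{KLP}, where $p\ge1$ and the translations are those of Jacobi.
The difficulty is that the means \eqref{family} do not commute with $\D_h^r$.

The proof in \cite{KP}, the only one known to us, rests on the Jackson and
Stechkin--Nikolskii inequalities and on three lemmas. These give the boundedness
of the family in the H\"older seminorm, a comparison of the family with
convolution means, and an interchange of $\sup_h$ with the integral over
$\lambda$ \cite[Lemmas~2.3--2.5]{KP}. The two bounds are then proved separately,
the lower one by composing two members of the family and integrating over both
parameters.

Our purpose is to prove the same theorem from the same two classical
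inequalities, without these lemmas and without composing operators. The
commutator of $\cL_{n,\lambda}$ and $\D_h^r$ vanishes on $\cT_n$, so it sees only
$f-T$, where $T$ is a polynomial of best approximation to $f$ in $L_p$. We show
that, up to a constant, $T$ approximates $f$ in the H\"older seminorm as well as
any family of polynomials depending on $\lambda$. Both bounds follow at once.

Several ingredients are taken from \cite{KP}. Splitting at $h=1/n$ and treating
small steps by the Stechkin--Nikolskii inequality is the method of Theorems~3.1
and~5.1 there, and the commutation on $\cT_n$ is used in Lemma~2.3 and
Theorem~4.1 there. The principle that a good approximant in $L_p$ is also good in
a smoother norm goes back to Czipszer and Freud~\cite{CF}. What we add is the
comparison with arbitrary families in Lemma~\ref{best}, and the reduction of the
whole theorem to it.

Section~2 contains the classical inequalities and a consequence of them,
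Section~3 the property of $T$ just described, and Section~4 the theorem.
Section~5 gives a corollary and two remarks, which the proof does not need.

From now on $0<p\le\infty$, $r,n\in\N$ and $0<\alpha\le r$. The constants $C$,
and those implied by the two-sided inequality $\asymp$, depend only on $p$, $r$
and the constants in the hypotheses. We abbreviate
$$
\Vert F\Vert=\Vert F\Vert_{\overline p},\qquad [F]=|F|_{\Hbar}.
$$
A function $f$ of $x$ alone is regarded as a function on $\T^2$, so that
$\Vert f\Vert=\Vert f\Vert_p$ and $[f]=|f|_{\Hp}$. With $p_1=\min(p,1)$, both
$\Vert\cdot\Vert^{p_1}$ and $[\,\cdot\,]^{p_1}$ are subadditive.

\section{Preliminary remarks and auxiliary results}

We quote Jackson's inequality; see \cite{St} and \cite[Ch.~7]{DL} for $p\ge1$,
and \cite{SO} for $p<1$.

\begin{thma}
If $f\in L_p$, then $E_n(f)_p\le C\omega_r(f,1/n)_p$.
\end{thma}

Next comes a form of the Stechkin--Nikolskii inequality; see \cite{DHI}. For
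completeness we prove it, by the classical device of expanding a multiplier in a
Fourier series (compare \cite{Ci}).

\begin{thmb}
If $T\in\cT_n$ and $0<h\le1/n$, then
$$
\Vert\D_h^rT\Vert_p\le C(nh)^r\Vert\D_{1/n}^rT\Vert_p .
$$
\end{thmb}

\begin{proof}
The entire function $v(\xi)=(1-e^{\ii\xi})/\xi$ has no zeros on $[-\pi,\pi]$. Fix
a smooth function $\eta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and
put $m(\xi)=\eta(\xi)\big(v(nh\xi)/v(\xi)\big)^r$. Each derivative of $m$ is
bounded uniformly in $nh\in(0,1]$. Hence
$m(\xi)=\sum_{j\in\Z}c_je^{\ii j\xi}$ on $[-\pi,\pi]$, with
$\sum_j|c_j|^{p_1}\le C$. For $|\nu|\le n$ we have
$(1-e^{\ii\nu h})^r=(nh)^rm(\nu/n)(1-e^{\ii\nu/n})^r$, and therefore
$$
\D_h^rT(x)=(nh)^r\sum_{j\in\Z}c_j\,\D_{1/n}^rT(x+j/n).
$$
The subadditivity of $\Vert\cdot\Vert_p^{p_1}$ completes the proof.
\end{proof}

Let $\cP_n$ be the space of all $S\in L_p(\T^2)$ such that
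$S(\cdot,\lambda)\in\cT_n$ for almost every $\lambda$. It contains $\cT_n$.

\begin{lemma}\label{steps}
If $F,G\in L_p(\T^2)$ and $F-G\in\cP_n$, then
\begin{align}
h^{-\alpha}\Vert\D_h^rF\Vert
&\le C\big([G]+n^\alpha\Vert\D_{1/n}^rF\Vert\big),\qquad 0<h\le 1/n,
\label{small}\\
[F]&\le C\big([G]+n^\alpha\Vert F\Vert\big).\label{all}
\end{align}
\end{lemma}

\begin{proof}
Apply Theorem~B to $F-G$ for fixed $\lambda$ and take the $L_p$-(quasi-)norm in
$\lambda$. Since $(nh)^r\le(nh)^\alpha$, we get
$$
h^{-\alpha}\Vert\D_h^r(F-G)\Vert\le Cn^\alpha\Vert\D_{1/n}^r(F-G)\Vert .
$$
This gives \eqref{small}, because $h^{-\alpha}\Vert\D_h^rG\Vert$ and
$n^\alpha\Vert\D_{1/n}^rG\Vert$ are at most $[G]$. For $h\ge1/n$ we have the
trivial bound $h^{-\alpha}\Vert\D_h^rF\Vert\le Cn^\alpha\Vert F\Vert$, which
together with \eqref{small} gives \eqref{all}.
\end{proof}

\section{A property of the best approximation in $\Hp$}

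Since $\cT_n$ has finite dimension, each $f\in L_p$ has a polynomial of best
approximation in $L_p$.

\begin{lemma}\label{best}
Let $f\in\Hp$, and let $T\in\cT_n$ satisfy $\Vert f-T\Vert_p=E_n(f)_p$. Then, for
every $S\in\cP_n$,
\begin{equation}\label{key}
E_n(f)_{\Hp}\le n^\alpha\Vert f-T\Vert+[f-T]\le C[f-S].
\end{equation}
In particular,
\begin{equation}\label{keyE}
n^\alpha\Vert f-T\Vert+[f-T]\le CE_n(f)_{\Hp}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{key} holds because $n^\alpha\ge1$. A function of
$\lambda$ cannot exceed its own $L_p$-(quasi-)norm almost everywhere. So there is
a value $\lambda_0$ such that $Q=S(\cdot,\lambda_0)$ belongs to $\cT_n$ and
$$
n^\alpha\Vert\D_{1/n}^r(f-Q)\Vert\le n^\alpha\Vert\D_{1/n}^r(f-S)\Vert\le[f-S].
$$
Inequality \eqref{small} with $F=f-Q$ and $G=f-S$ extends this bound to all
smaller steps: $h^{-\alpha}\Vert\D_h^r(f-Q)\Vert\le C[f-S]$ for $0<h\le1/n$. By
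Theorem~A,
$$
n^\alpha\Vert f-T\Vert=n^\alpha E_n(f-Q)_p
\le Cn^\alpha\omega_r(f-Q,1/n)_p\le C[f-S].
$$
Now \eqref{all} with $F=f-T$ and $G=f-S$ gives $[f-T]\le C[f-S]$, which proves
\eqref{key}. Taking the infimum over $S\in\cT_n$ gives \eqref{keyE}.
\end{proof}

\section{Two-sided estimates for families of linear polynomial means}

The following definition is that of \cite{KP}.

\begin{definition}
Given a nonnegative functional $w(f,\delta)_p$ of $f\in L_p$ and $\delta>0$, put
$$
w(f,\delta)_{\Hp}=w(f,\delta)_p+\sup_{h>0}h^{-\alpha}w(\D_h^rf,\delta)_p .
$$
\end{definition}

In \cite{KP} the functional is also required to be quasi-subadditive in $f$ and
bounded by $C\Vert f\Vert_p$. We shall not use these conditions.

\begin{theorem}[Kolomoitsev and Prestin]\label{main}
Let $0<p\le\infty$, $r\in\N$ and $0<\alpha\le r$. Suppose that the family
\eqref{family} is bounded in $L_p$ and that
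\begin{equation}\label{hyp}
\Vert f-\cL_{n,\lambda}(f)\Vert_{\overline p}\asymp w(f,1/n)_p,
\qquad f\in L_p,\quad n\in\N .
\end{equation}
Then, for all $f\in\Hp$ and $n\in\N$,
$$
\Vert f-\cL_{n,\lambda}(f)\Vert_{\Hbar}\asymp w(f,1/n)_{\Hp}+
\begin{cases}
E_n(f)_{\Hp}, & 0<p<1,\\
0, & 1\le p\le\infty .
\end{cases}
$$
\end{theorem}

\begin{proof}
Write $\cL u(x,\lambda)=\cL_{n,\lambda}(u,x)$. Then $\cL\colon L_p\to\cP_n$ is
linear and $\Vert\cL u\Vert\le M\Vert u\Vert$. Put $E=E_n(f)_{\Hp}$ and
\begin{align*}
A&=\Vert f-\cL f\Vert+\sup_{h>0}h^{-\alpha}\Vert\D_h^rf-\D_h^r\cL f\Vert,\\
B&=\Vert f-\cL f\Vert+\sup_{h>0}h^{-\alpha}\Vert\D_h^rf-\cL\D_h^rf\Vert .
\end{align*}
Here $A$ is the quantity to be estimated, while $B\asymp w(f,1/n)_{\Hp}$ by
\eqref{hyp}, applied to $f$ and to each $\D_h^rf$. It is therefore enough to show
that
\begin{equation}\label{ABE}
A\asymp B+E
\end{equation}
for all $p$, and that $E\le B$ for $p\ge1$.

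Since $\sum_je^{\ii kt_j}=0$ for $0<|k|\le2n$, the operator $\cL$ sends
$e^{\ii\nu x}$ to $a_{\nu,n}e^{\ii\nu x}$ when $|\nu|\le n$. Thus it commutes
with $\D_h^r$ on $\cT_n$. With $T$ from Lemma~\ref{best} and $g=f-T$, we obtain
$$
\D_h^r\cL f-\cL\D_h^rf=\D_h^r\cL g-\cL\D_h^rg .
$$
By \eqref{all} with $G=0$ we have
$[\cL g]\le Cn^\alpha\Vert\cL g\Vert\le Cn^\alpha\Vert g\Vert$. Hence, by
\eqref{keyE},
$$
h^{-\alpha}\Vert\D_h^r\cL f-\cL\D_h^rf\Vert
\le C\big([\cL g]+M[g]\big)\le C\big(n^\alpha\Vert g\Vert+[g]\big)\le CE
$$
for all $h>0$. It follows that $A\le C(B+E)$ and $B\le C(A+E)$. Moreover,
$E\le CA$ by \eqref{key} with $S=\cL f$. These three inequalities give
\eqref{ABE}.

Finally, let $p\ge1$. The mean value of $\cL u$ over $\lambda$ is the convolution
$$
Uu(x)=\frac1{2\pi}\int_\T\cL u(x,\lambda)\,\dd\lambda
=\frac1{2\pi}\int_\T u(t)K_n(x-t)\,\dd t .
$$
The operator $U$ takes values in $\cT_n$ and commutes with $\D_h^r$, and
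H\"older's inequality in $\lambda$ gives
$\Vert u-Uu\Vert\le\Vert u-\cL u\Vert$. Taking $u=f$ and $u=\D_h^rf$, we conclude
that $E\le\Vert f-Uf\Vert_{\Hp}\le B$.
\end{proof}

\section{A corollary and concluding remarks}

The interchange of supremum and integral, which is a step of the proof in
\cite[Lemma~2.5]{KP}, now comes as a by-product. It shows that
Theorem~\ref{main} also holds when the H\"older norm is taken first and then
averaged over $\lambda$.

\begin{corollary}
If the family \eqref{family} is bounded in $L_p$ and $f\in\Hp$, then the function
$\varphi(\lambda)=|f-\cL_{n,\lambda}(f)|_{\Hp}$ satisfies
$\Vert\varphi\Vert_p\asymp|f-\cL_{n,\lambda}(f)|_{\Hbar}$.
\end{corollary}

\begin{proof}
We keep the notation of the last proof. Clearly
$[f-\cL f]\le\Vert\varphi\Vert_p$. The polynomial $P=\cL T$ does not depend on
$\lambda$, and $f-\cL f=(f-P)-\cL g$. By \eqref{all} with $G=0$, used for fixed
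$\lambda$,
$$
\varphi(\lambda)\le C\big([f-P]+n^\alpha\Vert\cL_{n,\lambda}(g)\Vert_p\big).
$$
Also $[f-P]\le C([f-\cL f]+[\cL g])$. Hence
$\Vert\varphi\Vert_p\le C([f-\cL f]+n^\alpha\Vert g\Vert)$, and \eqref{key} with
$S=\cL f$ bounds this by $C[f-\cL f]$.
\end{proof}

\begin{remark}
The bound of $E$ by $A$ is taken as evident in \cite[(4.6)]{KP}, and its version
for seminorms is the last step in the proof of \cite[Lemma~2.5]{KP}. For $p<1$ it
needs an argument. Averaging the inequality
$E\le\Vert f-\cL_{n,\lambda}(f)\Vert_{\Hp}$ over $\lambda$ leaves $\sup_h$ inside
the integral, whereas in \eqref{barnorm} it stands outside. Lemma~\ref{best}
supplies this bound, up to a constant.
\end{remark}

\begin{remark}
The proof of \eqref{ABE} uses neither \eqref{hyp} nor the precise form of
\eqref{family}. It applies to every bounded linear operator $L_p\to\cP_n$ whose
restriction to $\cT_n$ commutes with translations in $x$. The constants depend
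only on $p$, $r$ and the norm of the operator.
\end{remark}

\end{document}
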